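\documentclass[11pt]{article}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,float,enumitem,hyperref}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Wc}{W_{\mathrm{const}}}
\newcommand{\Wn}{W_{\mathrm{nc}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Payment Commitments in Sender-Receiver Games\\ with Many Actions and Limited Burning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sender and a receiver promise outcome-contingent transfers and money burning, and then communicate strategically. Geffner (2026) determined the equilibrium payoffs when the receiver commits first, there are two actions, and payments are unlimited. He left open the cases of larger action sets and of bounded payments.

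We determine the receiver-first payoff region for every finite action set and every cap on the receiver's burning. The region is the same under cheap talk and mediation, with or without favorable tie-breaking. When the cap is zero, some equilibrium is efficient and every equilibrium attains at least the welfare of the best constant action. None of the three unrestricted bilateral protocols has both properties.

We also show that receiver-first efficiency needs no burning by either player, and give a tight bound on the transfers it needs. For simultaneous and sender-first commitments, we determine all efficient equilibrium payoffs, and all equilibrium payoffs when there are two actions. Under these protocols, the existence of an efficient equilibrium is decided by a bipartite matching, whereas the best equilibrium welfare is NP-hard to compute.
\end{abstract}

\section{Introduction}

Suppose a homeowner asks a roofer whether a roof should be left alone, patched, or rebuilt. Only the roofer will see the damage, and she earns most from rebuilding. Before the inspection, both can make binding promises. The roofer can offer a refund for work later found to be unnecessary, and the homeowner can offer a bonus for a patch that holds.

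The homeowner could also promise to pay a stranger if a sound roof gets rebuilt. This does nothing to reward good advice. It does make him more expensive to persuade, and so changes the terms that the roofer is willing to offer. Which divisions of the surplus can such promises support, and should all of them be enforceable?

Geffner~\cite{geffner} introduced a model of these commitments and showed that their order matters. If the sender commits first, every equilibrium achieves the welfare of the best constant action, but there may be no efficient equilibrium. If the receiver commits first, there is an efficient equilibrium, but other equilibria can be worse than having no commitments. His most detailed result, \cite[Theorem~3]{geffner}, describes all receiver-first equilibrium payoffs for two actions and unlimited payments. His concluding section asks for the region with more actions, and asks which guarantees remain when payments are bounded. We answer the first question completely, and address the second for both sequential protocols.

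\paragraph{The receiver-first payoff region.}
We give one formula for the region that covers every finite action set and every cap $\beta\in[0,\infty]$ on the receiver's burning. At $\beta=\infty$ it shows that Geffner's description holds for any number of actions. At $\beta=0$ it gives a triangle whose best points are efficient and whose worst point has the welfare of the best constant action. Thus the conflict between permitting efficiency and protecting welfare disappears when the receiver commits first and may only make transfers.

The proof for two actions replaces a mixed equilibrium by a deterministic action rule with the same payoffs. We avoid this step by bounding payoffs in terms of the receiver's burning schedule alone. We also give the sender a new threat: she can burn in such a way that information has no effect on total welfare. The resulting argument uses only two incentive inequalities from the communication stage, so it applies equally to long conversations and to mediation.

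\paragraph{Bounded payments and other commitment orders.}
The efficient equilibria constructed in~\cite{geffner} rely on off-path burning. We show that transfers suffice, and that none needs to exceed the largest difference between the receiver's utilities within a state. The sender-first guarantee survives caps that do not grow with the number of actions, but it can fail if the sender cannot burn. Finally, \cite{geffner} shows by example that simultaneous and sender-first commitments may have no efficient equilibrium. We determine exactly when this happens.

\subsection{Related Work}

\paragraph{Endogenous payments.}
The closest work is~\cite{geffner}. We take from it the model, the use of babbling to punish commitment deviations, and the idea of comparing the sender's payoff with what she can secure by paying for a constant action. Individual borrowed steps are identified where they occur. The study of binding side-payment offers before a game goes back to Jackson and Wilkie~\cite{jw}, whose two-player results also compare payoffs with what a player can obtain through its own offers. Yamada~\cite{yamada} obtains efficiency by letting players contract on the acceptance of payments, and Geffner, Oesterheld, and Conitzer~\cite{goc} by spreading commitments over many stages. Sauerberg and Oesterheld~\cite{so} study the computation of joint commitments to strategies and transfers. In our setting each player makes one unconditional commitment, and only to payments.

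\paragraph{Communication and incentives.}
The communication stage may be cheap talk~\cite{cs}, long cheap talk~\cite{ah}, or mediation~\cite{myerson}. Austen-Smith and Banks~\cite{ab} treat burning as a costly signal, whereas here it is promised before anyone is informed. Two ingredients of our proofs have well-known precedents. Making the informed player the residual claimant of total welfare is the idea behind Groves schemes~\cite{groves} and ``selling the firm to the agent.'' The one sender deviation that our bounds use, behaving as if the state had been drawn afresh, preserves the distribution of messages. Deviations of that kind define the credible persuasion of Lin and Liu~\cite{ll}, who show that they can prevent useful communication.

\section{Model}

We use the model of~\cite{geffner}, with optional caps on payments. A game $\Gamma=(\Theta,A,p,u_S,u_R)$ has a set $\Theta$ of $n$ states, a finite action set $A$, a full-support prior $p$, and utilities $u_S,u_R:\Theta\times A\to\mathbb R$. The sender (she) learns $\theta\sim p$, the players communicate, and the receiver (he) picks an action. Welfare is $w:=u_S+u_R$.

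An \emph{outcome distribution} is a distribution $x$ on $\Theta\times A$ with state marginal $p$. We write $x(a)$ for the probability of action $a$, and $u_i(x)$ and $w(x)$ for expectations. A \emph{rule} $f:\Theta\to A$ is identified with the outcome distribution it induces. We put $q_f(a):=\Pr(f(\theta)\ne a)$, $y_+:=\max\{y,0\}$, and $\infty\cdot0:=0$.

\subsection{Welfare benchmarks}

Let $S_a$, $R_a$, and $W_a$ be the expectations of $u_S$, $u_R$, and $w$ under the constant action $a$. Define
\begin{gather*}
b_R:=\max_a R_a,\qquad \Wc:=\max_a W_a,\qquad V:=\Wc-b_R,\\
\underline S:=\min_a S_a,\qquad \underline S_R:=\min\{S_a:R_a=b_R\},\\
W^*:=\max_f w(f),\qquad \Wn:=\max\{w(f):f\text{ nonconstant}\},
\end{gather*}
where $\max\emptyset=-\infty$. A rule or an equilibrium is \emph{efficient} if its welfare, net of any burning, is $W^*$. A \emph{default action} maximizes $(R_a,S_a)$ lexicographically. We measure the size of payments against
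\[
D_R:=\max_{\theta,a,a'}|u_R(\theta,a)-u_R(\theta,a')|,\qquad
D_w:=\max_{\theta,a,a'}|w(\theta,a)-w(\theta,a')|.
\]

\subsection{Payment schemes and commitment protocols}

A sender scheme $\sigma=(\sigma^R,\sigma^\bot)$ and a receiver scheme $\rho=(\rho^S,\rho^\bot)$ each consist of two functions $\Theta\times A\to\mathbb R_{\ge0}$. The first is transferred to the other player and the second is burned. They induce the game $\Gamma^{\sigma,\rho}$ with utilities
\[
u_S^{\sigma,\rho}=u_S-\sigma^R-\sigma^\bot+\rho^S,\qquad
u_R^{\sigma,\rho}=u_R-\rho^S-\rho^\bot+\sigma^R.
\]
We omit a zero scheme from the notation and put the same superscripts on benchmarks. For example, $V^\rho$ is the value of $V$ in the game $\Gamma^\rho$, in which only the receiver pays. Since payments are nonnegative, every action $j$ maximizing $R_a^\rho$ satisfies
\begin{equation}\label{eq:basic}
b_R^\rho\le R_j\le b_R,\qquad V^\rho\ge W_j^\rho-R_j^\rho=S_j^\rho\ge S_j.
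\end{equation}

Schemes are public, binding, and chosen before the state is drawn. They are chosen simultaneously in the protocol $SR$, sender first in $S\to R$, and receiver first in $R\to S$. At every pair $(\theta,a)$ they must respect the caps
\[
\rho^\bot\le\beta,\qquad \sigma^\bot\le\beta_S,\qquad \sigma^R,\rho^S\le L.
\]
\emph{Every cap that a statement does not mention is infinite.} The model of~\cite{geffner} has $\beta=\beta_S=L=\infty$.

\subsection{Equilibrium}

A \emph{continuation concept} $\cE$ assigns a set of outcome distributions to every game. The \emph{standard concept}, used in~\cite{geffner}, takes the sequential equilibria of the game in which the sender sends one message from a finite set of size at least $\max\{n+1,|A|\}$. It imposes \emph{favorable tie-breaking}: at each information set, a player uses only those best responses that are best for the other player.

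\begin{definition}
A continuation concept is \emph{admissible} if the following hold in every game $\Gamma$.
\begin{enumerate}[label=(E\arabic*),leftmargin=*]
\item Every $x\in\cE(\Gamma)$ satisfies $u_R(x)\ge b_R$ and $u_S(x)\ge\sum_a x(a)S_a$.
\item Always playing a given default action belongs to $\cE(\Gamma)$. We call this \emph{babbling}.
\item If $f(\theta)$ maximizes both $u_S(\theta,\cdot)$ and $u_R(\theta,\cdot)$ for every $\theta$, then $f\in\cE(\Gamma)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:adm}
The standard concept is admissible. So are Bayes--Nash equilibrium after one or finitely many rounds of cheap talk, and mediated communication equilibrium, with no tie-breaking restriction.
\end{lemma}

The proof is in Appendix~\ref{app:adm}. From now on, $\cE$ is any admissible concept unless we specify the standard one.

An \emph{equilibrium} of a protocol selects an element of $\cE(\Gamma^{\sigma,\rho})$ for every allowed pair $(\sigma,\rho)$, together with pure commitment strategies that are subgame perfect given this selection. In particular, a follower must respond optimally to every scheme of the leader. For the standard concept, this is \cite[Definition~1]{geffner}. We write $\cU_\beta$ for the set of expected net payoffs $(U_S,U_R)$ of receiver-first equilibria when the receiver's burning is capped by $\beta$.

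\subsection{Computational conventions}

Inputs are rational, and running times count arithmetic operations. An equilibrium is described by its on-path schemes and outcome, together with the off-path rules in the proof of Lemma~\ref{lem:support}.

\section{Main Results}

We begin with the receiver-first region, then cap all payments, and finally treat the other two protocols. Table~\ref{tab:results} compares our results with earlier ones. This section gives the statements and the main ideas, and the Appendix gives the proofs.

\begin{table}[H]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}p{0.32\linewidth}p{0.25\linewidth}p{0.35\linewidth}@{}}
\hline
Question & Geffner~\cite{geffner} & This paper\\
\hline
Receiver-first payoff region & $|A|=2$ and $\beta=\infty$ & Every $A$ and every $\beta$\\
Efficiency together with the welfare guarantee $\Wc$ & Fails in all three bilateral protocols & Holds for $R\to S$ with $\beta=0$\\
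Receiver-first efficiency & Uses burning & No burning; transfers at most $D_R$, which is tight\\
Sender-first guarantee & Burns grow with $|A|$ & Burns at most $2D_w$; can fail without burning\\
Efficiency in $SR$ and $S\to R$ & A counterexample & Exact polynomial-time criterion\\
\hline
\end{tabular}
\caption{Comparison with earlier results. All action sets are finite.}
\label{tab:results}
\end{table}

\subsection{Receiver-First Commitments}

Our first theorem removes the restriction to two actions from \cite[Theorem~3]{geffner}.

\begin{theorem}\label{thm:region}
For every finite sender-receiver game, $\cU_\infty=\cU_{\mathrm{nc}}\cup\cU_{\mathrm c}$, where
\begin{align*}
\cU_{\mathrm{nc}}&:=\{(U_S,U_R):U_S\ge\underline S,\ U_R\ge b_R,\ U_S+U_R\le\Wn\},\\
\cU_{\mathrm c}&:=\{(U_S,b_R):\underline S_R\le U_S\le V\}.
\end{align*}
Moreover, $\cU_\beta=\cU_\infty$ whenever $\beta\ge(\Wc-\min_aW_a)/\min_\theta p(\theta)$.
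\end{theorem}

The issue is that a mixed continuation could have welfare strictly between $\Wn$ and $W^*$. To handle it, consider a rule that maximizes welfare net of the receiver's burning, whether or not this rule is played. Its net welfare bounds that of the equilibrium. If the rule is nonconstant, the bound is at most $\Wn$. If it is constant, the sender could pay for that action directly and keep everything above the receiver's outside option. This leaves the receiver with exactly $b_R$.

Theorem~\ref{thm:region} is one endpoint of the following characterization.

\begin{theorem}\label{thm:cap}
Let $\Gamma$ be a finite sender-receiver game and let $\beta\in[0,\infty]$. Then $(U_S,U_R)\in\cU_\beta$ if and only if $U_R\ge b_R$ and there are an action $j$ and a rule $f$ such that
\begin{align}
U_S&\ge\max\{S_j,\ \Wc-R_j-\beta\},\label{eq:floor}\\
U_S+U_R&\le w(f)-\sum_{a\in A}\bigl(W_a-R_j-U_S-\beta q_f(a)\bigr)_+.\label{eq:ceiling}
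\end{align}
Given such $j$ and $f$, an equilibrium with these payoffs can be computed in $O(n|A|)$ operations.
\end{theorem}

Here $j$ is the receiver's outside option. Unless he promises to burn at least $W_a-R_j-U_S$ in expectation on action $a$, the sender prefers to pay for that action. He can place up to $\beta q_f(a)$ of this amount in states where $f$ avoids $a$. The remainder is actually burned, which gives the sum in~\eqref{eq:ceiling}.

Necessity requires that the sender can secure the payoff from a constant action however the continuation is selected. She does so by burning until welfare is a function of the state plus a function of the action. Information then adds nothing to welfare. By (E1) it cannot hurt the sender, so it cannot help the receiver, who therefore takes the action she pays for. Theorem~\ref{thm:cap} is proved in Appendices~\ref{app:shared} and~\ref{app:cap}. Theorem~\ref{thm:region} and the next two corollaries are derived from it in Appendix~\ref{app:region}.

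\begin{corollary}\label{cor:zero}
For every finite sender-receiver game,
\[
\cU_0=\{(U_S,U_R):U_S\ge V,\ U_R\ge b_R,\ U_S+U_R\le W^*\}.
\]
Thus, when $\beta=0$, the best receiver-first equilibrium has welfare $W^*$ and the worst has welfare $\Wc$. For any $\beta$, every receiver-first equilibrium has welfare at least $\Wc-\beta$.
\end{corollary}

Neither value at $\beta=0$ can be improved by changing the order or the cap $\beta$, since $(V,b_R)$ is an equilibrium payoff of all three protocols (Appendix~\ref{app:bounded}). In the game of \cite[Corollary~5]{geffner}, forbidding the receiver to burn raises the worst equilibrium welfare from $2$ to the efficient level $6$.

\begin{corollary}\label{cor:compute}
When $\beta=\infty$, the worst receiver-first equilibrium welfare is $\underline S+b_R$ if this number is at most $\Wn$, and $\underline S_R+b_R$ otherwise. For $\beta\in\{0,\infty\}$, $O(n|A|)$ operations suffice to test whether a profile lies in $\cU_\beta$ and to implement it if it does. The same bound holds for finding an equilibrium that maximizes a given linear function of the payoffs.
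\end{corollary}

\subsection{Bounded Payments: Guarantees and Obstructions}

We next allow caps on all payments, and ask what remains of the guarantees in \cite[Theorems~1 and~2]{geffner}.

\begin{theorem}\label{thm:bounded}
Let $\Gamma$ be a finite sender-receiver game and let $\beta\in[0,\infty]$.
\begin{enumerate}[label=(\alph*)]
\item If $L\ge D_R$, then for every $\beta_S\in[0,\infty]$ the receiver-first protocol has an efficient equilibrium in which neither player promises any burning. It can be computed in $O(n|A|)$ operations.
\item If $L>D_R$ and $\beta_S\ge2D_w$, then the worst sender-first equilibrium has welfare $\Wc$.
\end{enumerate}
\end{theorem}

In part (a), the receiver hands over whatever he gains relative to his default action, and the sender covers whatever he loses. The sender then wants the efficient action in every state, and the receiver has no reason to refuse it. Neither the transfer bound in (a) nor the sender's burning in (b) can be dispensed with.

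\begin{proposition}\label{prop:tight}
Consider the standard concept and any $\beta$.
\begin{enumerate}[label=(\alph*)]
\item For all $0\le L<D$, there is a game with $D_R=D$ that has no efficient receiver-first equilibrium, whatever the value of $\beta_S$.
\item If $\beta_S=0$, there is a game with two states and four actions that has a sender-first equilibrium with welfare below $\Wc$.
\end{enumerate}
\end{proposition}

Both results are proved in Appendix~\ref{app:bounded}.

\subsection{Simultaneous and Sender-First Commitments}

Under these protocols, the receiver can drop his own scheme while keeping the sender's. Her expected promise on action $a$ is therefore at most $U_R-R_a$. This constraint drives the example in \cite[Proposition~5]{geffner}. We show that, for nonconstant rules, it is the only obstacle beyond the players' individual guarantees. Define
\[
\Phi(f,r):=u_R(f)+\sum_{a\in f(\Theta)}(r-R_a).
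\]
Let $\mathcal P$ be the set of profiles with $U_S\ge\underline S$ and $U_R\ge b_R$ for which some nonconstant rule $f$ satisfies
\[
U_S+U_R\le w(f),\qquad U_R\le\Phi(f,U_R).
\]
Also let
\begin{gather*}
\mathcal D:=\{(W_c-b_R,\,b_R):c\in A,\ W_c-b_R\ge\underline S_R\},\\
\cQ^{SR}:=\mathcal P\cup\mathcal D,\qquad
\cQ^{S\to R}:=\{(U_S,U_R)\in\cQ^{SR}:U_S\ge V\}.
\end{gather*}

\begin{theorem}\label{thm:other}
Let $\Gamma$ be a finite sender-receiver game and let $\kappa\in\{SR,S\to R\}$. Every profile in $\cQ^\kappa$ is an equilibrium payoff of protocol $\kappa$. Conversely, the payoff of an equilibrium of $\kappa$ lies in $\cQ^\kappa$ in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item the equilibrium is efficient;
\item its on-path outcome distribution is a rule;
\item $|A|=2$ and the concept is the standard one.
\end{enumerate}
\end{theorem}

The theorem thus gives all efficient payoffs for any action set, and the entire region for two actions. It also gives a test for efficiency.

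\begin{corollary}\label{cor:matching}
If $\Wc=W^*$, both protocols have an efficient equilibrium. Otherwise, put $r_{SR}:=W^*-\underline S$ and $r_{S\to R}:=W^*-V$. Protocol $\kappa$ then has an efficient equilibrium if and only if $\Phi(f,r_\kappa)\ge r_\kappa$ for some efficient rule $f$. This can be decided by computing one maximum-weight matching between states and actions.
\end{corollary}

Unlike Theorem~\ref{thm:region}, Theorems~\ref{thm:cap} and~\ref{thm:other} involve a search over rules. Unless $\mathrm P=\mathrm{NP}$, no efficient test can replace it.

\begin{proposition}\label{prop:hard}
For two actions and the standard concept, deciding whether a given profile is an equilibrium payoff is NP-complete for $SR$, for $S\to R$, and for $R\to S$ with any fixed rational $\beta\in(0,\infty)$. For $SR$ and $S\to R$, computing the best equilibrium welfare is NP-hard.
\end{proposition}

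These three results are proved in Appendices~\ref{app:other} and~\ref{app:hard}.

\section{Conclusion}

We determined the receiver-first payoff region for all finite action sets and all caps on the receiver's burning. That burning is responsible for every receiver-first equilibrium with welfare below the best constant action, and it is never needed for efficiency. An enforcer who lets the receiver commit first, and only to transfers, obtains the advantages of both sequential orders.

Two questions remain open. We have not determined the whole receiver-first region when transfers or the sender's burning are also capped. For simultaneous and sender-first commitments with three or more actions, we do not know whether mixed continuations under the standard concept yield inefficient payoffs outside $\cQ^\kappa$.

\section*{AI assistance}

This paper, including its proofs, was written by an AI system. The proofs have not been machine-checked.

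\begin{thebibliography}{99}
\bibitem{ah} R.~J. Aumann and S.~Hart. Long cheap talk. \emph{Econometrica} 71:1619--1660, 2003.
\bibitem{ab} D.~Austen-Smith and J.~S. Banks. Cheap talk and burned money. \emph{Journal of Economic Theory} 91:1--16, 2000.
\bibitem{cs} V.~P. Crawford and J.~Sobel. Strategic information transmission. \emph{Econometrica} 50:1431--1451, 1982.
\bibitem{geffner} I.~Geffner. Sender-receiver games with payment commitments. arXiv:2610.05588, 2026.
\bibitem{goc} I.~Geffner, C.~Oesterheld, and V.~Conitzer. Maximizing social welfare with side payments. arXiv:2508.07147, 2025.
\bibitem{groves} T.~Groves. Incentives in teams. \emph{Econometrica} 41:617--631, 1973.
\bibitem{jw} M.~O. Jackson and S.~Wilkie. Endogenous games and mechanisms: Side payments among players. \emph{Review of Economic Studies} 72:543--566, 2005.
\bibitem{karp} R.~M. Karp. Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, pages 85--103. Plenum, 1972.
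\bibitem{ll} X.~Lin and C.~Liu. Credible persuasion. \emph{Journal of Political Economy} 132:2228--2273, 2024.
\bibitem{myerson} R.~B. Myerson. Optimal coordination mechanisms in generalized principal--agent problems. \emph{Journal of Mathematical Economics} 10:67--81, 1982.
\bibitem{so} N.~Sauerberg and C.~Oesterheld. Computing optimal commitments to strategies and outcome-conditional utility transfers. arXiv:2402.06626, 2024.
\bibitem{yamada} A.~Yamada. Games with bilateral contracts on side payments. \emph{RIMS K\^oky\^uroku} 1337, 2003.
\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:adm}}\label{app:adm}

Under each listed concept, play is a Nash equilibrium of a game in which only the sender observes the state. The receiver can always play a default action, so $u_R(x)\ge b_R$. The sender can draw an independent $\theta'\sim p$ and behave throughout as her type $\theta'$ would. The action then has distribution $(x(a))_{a\in A}$ and is independent of $\theta$, so she obtains $\sum_ax(a)S_a$. This proves (E1).

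Now consider the standard concept. For (E2), let the sender use a fixed message, and let the receiver hold the prior belief and play the given default action after every message. For (E3), let the sender announce $f(\theta)$ and let the receiver obey. After an unused message, he holds the prior belief and plays a default action. In both assessments the beliefs are limits under state-independent trembles. Every prescribed choice lexicographically maximizes the mover's payoff and then the other player's payoff, so favorable tie-breaking is respected.

Both outcomes are also Bayes--Nash outcomes. They remain so when additional rounds are ignored, or when a mediator recommends the prescribed action for the reported state. \qed

\section{Shared Constructions}\label{app:shared}

The lemmas in this section hold for every game, and we will apply the first two to games already modified by a receiver scheme. The first is \cite[Lemma~2]{geffner}, adapted to allow caps.

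\begin{lemma}\label{lem:babble}
Fix any caps. Suppose that only the sender commits and that babbling follows every scheme. Let $c$ maximize $W_a$ over $C:=\{a:b_R-R_a\le L\}$. The scheme that transfers $b_R-R_c$ on action $c$ in every state, with no other payments, is optimal for the sender and yields payoffs $(W_c-b_R,b_R)$. In particular, her optimal payoff is at most $V$, with equality if $L\ge D_R$.
\end{lemma}

\begin{proof}
Suppose that a scheme $\sigma$ leads to action $a$. The receiver obtains $R_a^\sigma=b_R^\sigma\ge b_R$. Since $R_a^\sigma\le R_a+L$, we have $a\in C$, and the sender obtains at most $W_a-b_R\le W_c-b_R$. Under the proposed scheme, $b_R^\sigma=R_c^\sigma=b_R$. A default action therefore gives the sender at least $S_c^\sigma=W_c-b_R$. Finally, $C=A$ if $L\ge D_R$.
\end{proof}

The next lemma replaces the ranking constructions in \cite[Proposition~3 and Theorem~1]{geffner}, which depend on favorable tie-breaking.

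\begin{lemma}\label{lem:neutral}
For every $\varepsilon>0$ there is a sender scheme $\sigma$, with $\sigma^R\le D_R+\varepsilon$ and $\sigma^\bot\le2D_w$, such that for every receiver scheme $\rho$ and every $x\in\cE(\Gamma^{\sigma,\rho})$,
\[
u_R^{\sigma,\rho}(x)\ge b_R^\sigma\quad\Longrightarrow\quad u_S^{\sigma,\rho}(x)\ge V-\varepsilon.
\]
\end{lemma}

\begin{proof}
Choose $c$ with $W_c=\Wc$, and let $k_a:=\min_\theta\bigl(w(\theta,a)-w(\theta,c)\bigr)$. Define
\[
\sigma^R(\theta,a):=(b_R-R_c+\varepsilon)\mathbf 1_{\{a=c\}},\qquad
\sigma^\bot(\theta,a):=w(\theta,a)-w(\theta,c)-k_a.
\]
These payments are nonnegative and satisfy the stated bounds. Nothing is burned on $c$, so $S_c^\sigma=V-\varepsilon$. Moreover, $R_c^\sigma=b_R^\sigma=b_R+\varepsilon$, while $R_a^\sigma\le b_R$ for $a\ne c$.

Since $w^\sigma(\theta,a)=w(\theta,c)+k_a$, and the receiver's scheme cannot raise welfare,
\[
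w^{\sigma,\rho}(x)\le w^\sigma(x)=W_c+\sum_ax(a)k_a=\sum_ax(a)W_a^\sigma.
\]
By (E1) and nonnegativity of the receiver's transfers,
\begin{equation}\label{eq:resample}
u_S^{\sigma,\rho}(x)\ge\sum_ax(a)S_a^{\sigma,\rho}\ge\sum_ax(a)S_a^\sigma.
\end{equation}
Subtracting gives
\[
u_R^{\sigma,\rho}(x)\le\sum_ax(a)R_a^\sigma\le b_R+\varepsilon x(c).
\]
If the left-hand side is at least $b_R+\varepsilon$, then $x(c)=1$, and~\eqref{eq:resample} gives $u_S^{\sigma,\rho}(x)\ge V-\varepsilon$.
\end{proof}

We can now reduce the commitment stage of each protocol to two inequalities.

\begin{lemma}\label{lem:support}
Let $(\sigma,\rho)$ be an allowed pair of schemes, and let $x\in\cE(\Gamma^{\sigma,\rho})$ have net payoffs $(U_S,U_R)$. Consider the conditions
\[
\begin{array}{lll}
R\to S: & U_S\ge V^\rho, & U_R\ge b_R;\\
SR: & U_S\ge V^\rho, & U_R\ge b_R^\sigma;\\
S\to R: & U_S\ge V, & U_R\ge b_R^\sigma.
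\end{array}
\]
Under any caps, they are sufficient for $(\sigma,\rho,x)$ to be the path of an equilibrium of the indicated protocol. For any $\beta$, they are necessary when $L=\beta_S=\infty$. For $S\to R$, they are necessary already when $L>D_R$ and $\beta_S\ge2D_w$.
\end{lemma}

\begin{proof}
\emph{Sufficiency.} Select $x$ after $(\sigma,\rho)$ and babbling after every other pair. A sender deviation against $\rho$ yields at most $V^\rho$, by Lemma~\ref{lem:babble} applied to $\Gamma^\rho$. A receiver deviation to $\rho'$ against $\sigma$ yields $b_R^{\sigma,\rho'}\le b_R^\sigma$. This settles $SR$, and also the follower's on-path choice in both sequential protocols.

In $R\to S$, let the sender answer any $\rho'\ne\rho$ with the optimal scheme of Lemma~\ref{lem:babble} for $\Gamma^{\rho'}$. The receiver then obtains $b_R^{\rho'}\le b_R\le U_R$. In $S\to R$, let the receiver answer any $\sigma'\ne\sigma$ with the zero scheme. This is optimal because $b_R^{\sigma',\rho'}\le b_R^{\sigma'}$ for all $\rho'$. By Lemma~\ref{lem:babble}, the sender then obtains at most $V\le U_S$.

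\emph{Necessity.} Let the receiver deviate to the zero scheme. In $SR$ and $S\to R$, the scheme $\sigma$ stays in place and (E1) gives him at least $b_R^\sigma$. In $R\to S$, the sender answers with some $\sigma'$, and (E1) gives him at least $b_R^{\sigma'}\ge b_R$.

In $R\to S$ and $SR$, the scheme $\rho$ stays in place when the sender deviates. Apply Lemma~\ref{lem:neutral} to the game $\Gamma^\rho$, with no further receiver payments. Its premise holds by (E1), so $U_S\ge V^\rho-\varepsilon$. In $S\to R$, let the sender deviate to the scheme $\sigma'$ of Lemma~\ref{lem:neutral} for $\Gamma$, which respects the caps for small $\varepsilon$. The receiver's response is optimal, so it gives him at least $b_R^{\sigma'}$, as the zero scheme would. Hence $U_S\ge V-\varepsilon$. In all cases, let $\varepsilon\to0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cap}}\label{app:cap}

\paragraph{Necessary conditions.}
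Take an equilibrium with path $(\sigma,\rho,x)$. By Lemma~\ref{lem:support}, $U_R\ge b_R$ and $U_S\ge V^\rho$. Let $j$ maximize $R_a^\rho$, and put $B_a:=\E[\rho^\bot(\theta,a)]\le\beta$. Since $W_a^\rho=W_a-B_a$, the inequalities~\eqref{eq:basic} give
\begin{equation}\label{eq:burn}
U_S\ge S_j,\qquad U_S\ge W_a-B_a-R_j\quad\text{for every }a.
\end{equation}
This proves~\eqref{eq:floor}.

Let $f(\theta)$ maximize $w(\theta,\cdot)-\rho^\bot(\theta,\cdot)$ in every state. Transfers cancel and the sender's burning only lowers welfare, so
\[
U_S+U_R\le w^\rho(x)\le w^\rho(f)
=w(f)-\sum_a\E\bigl[\rho^\bot(\theta,a)\mathbf 1_{\{f(\theta)=a\}}\bigr].
\]
The states with $f(\theta)\ne a$ contribute at most $\beta q_f(a)$ to $B_a$. The term for action $a$ is therefore at least $(B_a-\beta q_f(a))_+$. Substituting $B_a\ge W_a-R_j-U_S$ from~\eqref{eq:burn} proves~\eqref{eq:ceiling}.

\paragraph{The receiver's burning.}
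Conversely, suppose that $U_R\ge b_R$ and that $j$ and $f$ satisfy~\eqref{eq:floor} and~\eqref{eq:ceiling}. Put
\[
g_a:=(W_a-R_j-U_S)_+,\qquad e_a:=(g_a-\beta q_f(a))_+.
\]
By~\eqref{eq:floor}, $g_j=0$ and $g_a\le\beta$ for all $a$. The number $e_a$ equals the term for $a$ in~\eqref{eq:ceiling}. Define
\[
\rho^\bot(\theta,a):=
\begin{cases}
(g_a-e_a)/q_f(a),&f(\theta)\ne a,\\
e_a/(1-q_f(a)),&f(\theta)=a.
\end{cases}
\]
Each denominator is positive whenever its case occurs. The values lie in $[0,\beta]$ because $g_a-e_a=\min\{g_a,\beta q_f(a)\}$ and $e_a\le\beta(1-q_f(a))$. Note that $e_a=g_a$ if $q_f(a)=0$, and $e_a=0$ if $q_f(a)=1$. Hence, in all cases,
\[
\E[\rho^\bot(\theta,a)]=g_a,\qquad \E[\rho^\bot(\theta,f(\theta))]=\sum_ae_a.
\]
Let $\widehat f$ maximize $w-\rho^\bot$ state by state, and let $\widehat W$ be the expected maximum. By~\eqref{eq:ceiling},
\[
\widehat W\ge w(f)-\sum_ae_a\ge U_S+U_R.
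\]

\paragraph{The remaining payments.}
Let $\delta(\theta,a):=u_R(\theta,a)-\rho^\bot(\theta,a)-u_R(\theta,j)$, and set
\[
\rho^S:=\delta_+,\qquad
\sigma^R:=(-\delta)_++(U_R-R_j),\qquad
\sigma^\bot:=\widehat W-U_S-U_R.
\]
All three are nonnegative, and $\sigma^\bot$ is constant. The receiver's net utility is
\[
u_R^{\sigma,\rho}(\theta,a)=u_R(\theta,j)+U_R-R_j,
\]
which does not depend on $a$. The sender's net utility is therefore $w-\rho^\bot$ minus a term that does not depend on $a$. Thus $\widehat f(\theta)$ is optimal for both players in every state, and $\widehat f\in\cE(\Gamma^{\sigma,\rho})$ by (E3). It gives the receiver $U_R$ and has net welfare $\widehat W-\sigma^\bot=U_S+U_R$, so it gives the sender $U_S$.

\paragraph{Commitment incentives.}
Since $g_j=0$, both $\rho^\bot$ and $\delta$ vanish on action $j$. Hence $b_R^\rho\ge R_j^\rho=R_j$. For every $a$, we have $W_a^\rho=W_a-g_a\le R_j+U_S$. It follows that $V^\rho\le U_S$. As $U_R\ge b_R$, Lemma~\ref{lem:support} shows that $(\sigma,\rho,\widehat f)$ is an equilibrium path.

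\paragraph{Computation.}
The benchmarks, the numbers $q_f(a)$, the rule $\widehat f$, and all payments are obtained in a constant number of passes over $\Theta\times A$. \qed

\section{Proof of Theorem~\ref{thm:region}}\label{app:region}

Apply Theorem~\ref{thm:cap} with $\beta=\infty$. Condition~\eqref{eq:floor} becomes $U_S\ge S_j$.

If $f$ is nonconstant, then $q_f(a)>0$ for every $a$, so~\eqref{eq:ceiling} becomes $U_S+U_R\le w(f)$. The union over all $j$ and all such $f$ is $\cU_{\mathrm{nc}}$.

If $f$ always plays $c$, only the term for $c$ can be nonzero, and~\eqref{eq:ceiling} becomes
\[
U_S+U_R\le\min\{W_c,\ R_j+U_S\}.
\]
Given $U_R\ge b_R\ge R_j$, this is equivalent to $U_R=R_j=b_R$ and $U_S\le W_c-b_R$. The union over all $j$ and $c$ is $\cU_{\mathrm c}$.

Finally, let $\beta$ satisfy the bound in the theorem. If $U_S\ge S_j$, then for every $a$,
\[
W_a-R_j-U_S\le W_a-W_j\le\beta\min_\theta p(\theta).
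\]
So~\eqref{eq:floor} again reduces to $U_S\ge S_j$, and every term of~\eqref{eq:ceiling} with $q_f(a)>0$ again vanishes. The conditions are those for $\beta=\infty$. \qed

\subsection{Proof of Corollary~\ref{cor:zero}}

For $\beta=0$, condition~\eqref{eq:floor} is $U_S\ge\Wc-R_j$, because $\Wc-R_j\ge S_j$. It makes the sum in~\eqref{eq:ceiling} vanish. The conditions are weakest when $R_j=b_R$ and $f$ is efficient, which gives the stated set. This set contains $(V,b_R)$ and $(W^*-b_R,b_R)$. For general $\beta$, add $U_R\ge R_j$ to~\eqref{eq:floor}. \qed

\subsection{Proof of Corollary~\ref{cor:compute}}

The set $\cU_{\mathrm{nc}}$ is nonempty exactly when $\underline S+b_R\le\Wn$, and its least welfare is then $\underline S+b_R$. The set $\cU_{\mathrm c}$ is nonempty by~\eqref{eq:basic}, and its least welfare is $\underline S_R+b_R\ge\underline S+b_R$. This proves the first claim.

As in \cite[Corollary~6]{geffner}, we compute $\Wn$ starting from an efficient rule. If that rule is nonconstant, it attains $\Wn$. If it always plays $c$ and $n,|A|\ge2$, modify it at a pair $(\theta,a)$ with $a\ne c$ that minimizes $p(\theta)(w(\theta,c)-w(\theta,a))$. This is optimal because every nonconstant rule departs from $c$ somewhere.

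All benchmarks, and actions and rules attaining them, are thus found in $O(n|A|)$ operations. Each region is a union of at most two polygons with at most three vertices, so membership and linear optimization take constant additional time. The two proofs above identify a pair $(j,f)$ for each point, and Theorem~\ref{thm:cap} implements it. \qed

\section{Proof of Theorem~\ref{thm:bounded}}\label{app:bounded}

\paragraph{Part (a).}
Choose $j$ with $R_j=b_R$. Let neither player burn, and set
\[
\rho^S(\theta,a):=\bigl(u_R(\theta,a)-u_R(\theta,j)\bigr)_+,\qquad
\sigma^R(\theta,a):=\bigl(u_R(\theta,j)-u_R(\theta,a)\bigr)_+.
\]
These transfers are at most $D_R$ and are computed in $O(n|A|)$ operations. The net utilities are $w(\theta,a)-u_R(\theta,j)$ for the sender and $u_R(\theta,j)$ for the receiver. By (E3), any efficient rule belongs to $\cE(\Gamma^{\sigma,\rho})$, with payoffs $(W^*-b_R,b_R)$. The receiver burns nothing and pays nothing on $j$, so $V^\rho=V\le W^*-b_R$. The sufficiency part of Lemma~\ref{lem:support} applies.

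\paragraph{Part (b).}
By the necessity part of Lemma~\ref{lem:support}, every equilibrium has welfare at least $V+b_R^\sigma\ge\Wc$. For equality, let $\rho$ be zero, let $\sigma$ be the scheme of Lemma~\ref{lem:babble}, and let babbling follow. The payoffs are $(V,b_R)$, and $b_R^\sigma=b_R$. This path satisfies the conditions of Lemma~\ref{lem:support} for all three protocols. \qed

\subsection{Proof of Proposition~\ref{prop:tight}}

For (a), take one state and two actions with payoffs $(u_S,u_R)=(0,D)$ and $(2D,0)$. Efficiency requires the second action, which gives the receiver at most $L<D$. He can secure $D$ with the zero scheme.

For (b), take two equally likely states and the following payoffs $(u_S,u_R)$:
\[
\begin{array}{c|cccc}
&1&2&c&d\\ \hline
\theta=1&(0,6)&(-6,-6)&(2,-1)&(0,0)\\
\theta=2&(-6,-6)&(0,6)&(2,-1)&(0,0)
\end{array}
\]
Here $\Wc=W_c=1$, and the default action is $d$. Select babbling after every pair in which the receiver's scheme is nonzero. By (E1), the zero scheme is then an optimal response to every $\sigma$, and we prescribe it. It remains to select a continuation in each $\Gamma^\sigma$.

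If $\sigma$ is zero, select babbling, which yields $(0,0)$.

If $\sigma$ is nonzero and all its transfers are below $6$, let the sender reveal the state and let the receiver play action $\theta$. He treats unused messages as revealing state $1$, a belief obtained when state $2$ trembles at a smaller order. His response is strictly optimal, since it gives him at least $6$ and every other action gives less than $6$. The sender obtains more than $-6$ from the truth and at most $-6$ from inducing the other action. This is an equilibrium under the standard concept, and it gives the sender at most $0$.

If some transfer is at least $6$, select babbling. The receiver obtains $b_R^\sigma\ge-1+6/2=2$, so the sender obtains at most $\Wc-2<0$.

The zero scheme is therefore optimal for the sender, and the resulting equilibrium has welfare $0<\Wc$. \qed

\section{Proof of Theorem~\ref{thm:other}}\label{app:other}

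By Lemma~\ref{lem:support}, the first claim follows for both protocols if each profile in $\mathcal P\cup\mathcal D$ is generated by some $(\sigma,\rho,x)$ with $V^\rho\le U_S$ and $b_R^\sigma\le U_R$.

\paragraph{Implementing $\mathcal P$.}
Let $f$ witness $(U_S,U_R)\in\mathcal P$. Since $b_R\le U_R\le\Phi(f,U_R)$, there are numbers $T_a\in[0,U_R-R_a]$, for $a\in f(\Theta)$, with sum $(U_R-u_R(f))_+$. At each pair $(\theta,a)$ with $f(\theta)=a$, let the sender transfer $T_a/(1-q_f(a))$ and burn $w(f)-U_S-U_R$.

Choose $j$ with $S_j=\underline S$, and a state $\theta_0$ with $f(\theta_0)\ne j$. Let the receiver transfer $(u_R(f)-U_R)_+/p(\theta_0)$ at $(\theta_0,f(\theta_0))$. There are no other transfers. Then $f$ has net payoffs $(U_S,U_R)$, and $b_R^\sigma\le U_R$.

We add off-path burning as in \cite[Lemma~3]{geffner}. At pairs with $a\ne f(\theta)$, both players burn enough to prefer $f(\theta)$ strictly, so that $f\in\cE(\Gamma^{\sigma,\rho})$ by (E3). Since $f$ is nonconstant, each $a\ne j$ is avoided in some state. Increase the receiver's burn there until $W_a^\rho\le W_j^\rho$. He transfers nothing on $j$, so
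\[
V^\rho\le W_j^\rho-R_j^\rho=S_j=\underline S\le U_S.
\]

\paragraph{Implementing $\mathcal D$.}
Let $W_c-b_R\ge\underline S_R$. Choose $j$ with $R_j=b_R$ and $S_j=\underline S_R$, so that $W_j\le W_c$. Let the receiver burn $(W_a-W_c)_+$ on each action $a$ in every state, with no transfers. He pays nothing on $j$ or $c$. Hence $b_R^\rho=b_R$, the action $c$ maximizes $W_a^\rho$, and $V^\rho=W_c-b_R$. Let the sender transfer $b_R-R_c$ on $c$ in every state. Then $b_R^\sigma=b_R$, and by Lemma~\ref{lem:babble} applied to $\Gamma^\rho$, babbling yields $(W_c-b_R,b_R)$.

\paragraph{A comparison rule.}
For the converse, fix an equilibrium path $(\sigma,\rho,x)$ with payoffs $(U_S,U_R)$. We claim that in each of the three cases some rule $f$ satisfies
\begin{equation}\label{eq:compare}
w^{\sigma,\rho}(f)\ge U_S+U_R,\qquad u_R^{\sigma,\rho}(f)\ge U_R.
\end{equation}
This rule need not be an equilibrium outcome. In case (ii), take $f=x$.

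In case (i), write $x$ as a mixture of rules by drawing $f(\theta)$ from $x(\cdot\mid\theta)$ independently for each state. Every rule has net welfare at most $W^*$, and the average is $W^*$. So every rule in the mixture has net welfare $W^*$, and at least one gives the receiver at least $U_R$.

In case (iii), we use the purification argument from the proof of \cite[Theorem~3]{geffner}. Let $A=\{0,1\}$, and let $\ell\le h$ be the least and greatest probabilities of action $0$ over all messages. By favorable tie-breaking, the receiver mixes only where both players are conditionally indifferent. With the sender's strategy held fixed, replacing a mixed response by either action therefore changes neither expected payoff. If $\ell=h$, this gives a constant rule with payoffs $(U_S,U_R)$.

If $\ell<h$, let $f(\theta)$ maximize $(u_S^{\sigma,\rho},u_R^{\sigma,\rho})$ lexicographically in state $\theta$. Unless both players are indifferent in that state, the sender uses only $h$-messages when $f(\theta)=0$ and only $\ell$-messages when $f(\theta)=1$. Replace the response by $0$ at $h$-messages and by $1$ at $\ell$-messages. Since $h>0$ and $\ell<1$, only mixed responses change. The new outcome agrees with $f$ except in states where both players are indifferent, so $f$ has payoffs $(U_S,U_R)$. This proves the claim.

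\paragraph{Necessary conditions.}
Put $T_a:=\E[\sigma^R(\theta,a)]$. Lemma~\ref{lem:support} and~\eqref{eq:basic} give
\[
U_S\ge\underline S,\qquad U_R\ge b_R,\qquad T_a\le U_R-R_a\quad\text{for every }a.
\]
They also give $U_S\ge V$ in $S\to R$. It thus suffices to show that $(U_S,U_R)\in\mathcal P\cup\mathcal D$.

Let $f$ satisfy~\eqref{eq:compare}. Then $U_S+U_R\le w(f)$. If $f$ is nonconstant, the profile lies in $\mathcal P$, because
\[
U_R\le u_R^{\sigma,\rho}(f)\le u_R(f)+\sum_{a\in f(\Theta)}T_a\le\Phi(f,U_R).
\]

Suppose that $f$ always plays $c$, so that $U_S+U_R\le W_c$. In $S\to R$, the bounds $U_S\ge V$ and $U_R\ge b_R$ force $(U_S,U_R)=(V,b_R)$. This profile lies in $\mathcal D$, since $V\ge\underline S_R$ by~\eqref{eq:basic}. In $SR$, we have
\[
U_R\le u_R^{\sigma,\rho}(f)=R_c^\rho+T_c\le R_c+T_c\le U_R.
\]
Hence the receiver pays nothing on $c$, and $W_c^\rho=W_c$. Therefore
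\[
W_c-b_R\ge W_c-U_R\ge U_S\ge V^\rho\ge W_c-b_R^\rho\ge W_c-b_R.
\]
All these inequalities are equalities, so $(U_S,U_R)=(W_c-b_R,b_R)$ and $b_R^\rho=b_R$. By~\eqref{eq:basic}, an action $j$ maximizing $R_a^\rho$ has $R_j=b_R$, and $U_S\ge S_j\ge\underline S_R$. The profile lies in $\mathcal D$. \qed

\subsection{Proof of Corollary~\ref{cor:matching}}

If $\Wc=W^*$, the profile $(V,b_R)$ is efficient and lies in both sets $\cQ^\kappa$. Otherwise, $\mathcal D$ has no efficient profile and every efficient rule is nonconstant. By Theorem~\ref{thm:other} and $V\ge\underline S$, the profile $(W^*-r,r)$ is an equilibrium payoff exactly when $b_R\le r\le r_\kappa$ and $\Phi(f,r)\ge r$ for some efficient $f$. The function $\Phi(f,r)-r$ increases with $r$, and $r_\kappa\ge W^*-V\ge b_R$. It is therefore enough to test $r=r_\kappa$.

Join each state $\theta$ to the actions maximizing $w(\theta,\cdot)$. Let $y_\theta$ be the largest value of $p(\theta)u_R(\theta,a)$ over these actions, and give the edge $(\theta,a)$ the weight
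\[
p(\theta)u_R(\theta,a)-y_\theta+(r-R_a).
\]
Let $\mu$ be the maximum weight of a matching, which need not be perfect. We claim that the maximum of $\Phi(f,r)$ over efficient rules is $\mu+\sum_\theta y_\theta$.

Given an efficient $f$, match each action in $f(\Theta)$ to one state in which it is played. An unmatched state contributes at most $y_\theta$ to $u_R(f)$, so $\Phi(f,r)\le\mu+\sum_\theta y_\theta$. Conversely, extend an optimal matching to an efficient rule by playing an action attaining $y_\theta$ in every unmatched state. Since $r-R_a\ge0$ for all $a$, this rule has $\Phi(f,r)\ge\mu+\sum_\theta y_\theta$. \qed

\section{Proof of Proposition~\ref{prop:hard}}\label{app:hard}

Theorems~\ref{thm:cap} and~\ref{thm:other} place the decision problems in NP, with an action and a rule as the certificate. For hardness we reduce from the NP-complete Partition problem~\cite{karp}. Given positive integers $z_1,\dots,z_m$ with sum $2K$, it asks whether $z(J):=\sum_{i\in J}z_i$ equals $K$ for some set $J$.

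\paragraph{Receiver-first commitments.}
Let state $i$ have probability $z_i/(2K)$. Let $A=\{0,1\}$, $u_R\equiv0$, and $u_S(i,a)=a\beta/2$. Consider the profile $(0,\beta/4)$. Condition~\eqref{eq:floor} holds exactly for $j=0$. With $y:=q_f(1)$, condition~\eqref{eq:ceiling} reads
\[
\frac\beta4\le\frac\beta2(1-y)-\Bigl(\frac\beta2-\beta y\Bigr)_+=\frac\beta2\min\{y,1-y\}.
\]
Hence the profile lies in $\cU_\beta$ exactly when some set of states has probability $1/2$.

\paragraph{Simultaneous and sender-first commitments.}
Take equally likely states $1,\dots,m,+,-$. Action $0$ gives payoffs $(0,0)$ in every state. Action $1$ gives $m+2$ times the following payoffs $(u_S,u_R)$:
\[
\begin{array}{ccc}
i&+&-\\ \hline
(3z_i,-2z_i)&(-K,K)&(-5K,3K)
\end{array}
\]
Then $S_a=R_a=0$ for both actions. By Theorem~\ref{thm:other}, both protocols have the payoff set $\mathcal P\cup\{(0,0)\}$. For a nonconstant rule, $\Phi(f,r)=u_R(f)+2r$.

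If $z(J)=K$, let $f$ play action $1$ exactly on $J\cup\{+\}$. Then $w(f)=K$ and $u_R(f)=-K$, so $(0,K)\in\mathcal P$.

Conversely, let $f$ witness a profile in $\mathcal P$ with welfare at least $K$, and put $J:=\{i:f(i)=1\}$. If $f(-)=1$, then $w(f)=z(J)-2K\le0$, which is impossible. So $f(-)=0$ and $z(J)=w(f)\ge K$. Since $U_S\ge0$, we have $U_R\le z(J)$. The inequality $U_R\le\Phi(f,U_R)$ now gives
\[
0\le u_R(f)+U_R\le\bigl(K-2z(J)\bigr)+z(J),
\]
so $z(J)=K$.

Thus the instance has a solution exactly when $(0,K)$ is an equilibrium payoff, and exactly when the best equilibrium welfare is at least $K$. Both reductions take polynomial time. \qed

\end{document}
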